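\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Theorem}{Theorem}
\newtheorem{Note}{Note}

\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matQ}{\mathbb{Q}}
\newcommand{\matY}{\mathbb{Y}}
\newcommand{\zz}{{\boldsymbol z}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Descendants for zero dimensional $A_{\infty}$ quiver varieties from the Cauchy determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dinkins and Smirnov that Macdonald operators insert descendants into the vertex functions of zero-dimensional type-$A$ quiver varieties. Starting from the localization formula, the proof uses only the Cauchy determinant. It covers all partitions and all descendants. The printed definition of the operators needs some corrections, which we supply.
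\end{abstract}

\section{Introduction}

This paper concerns the vertex functions of the zero-dimensional $A_\infty$ Nakajima quiver varieties $X_\lambda$, one for each partition $\lambda$. The vertex function $\V_\lambda(\zz)$ is a $K$-theoretic count of quasimaps to $X_\lambda$, see Section 7 in \cite{Ok}. Weighting the count by a tautological class $\tau$, called a descendant, gives a series $\V^{(\tau)}_\lambda(\zz)$.

The main theorem of Dinkins and Smirnov in \cite{DS} is the identity
\begin{equation}\label{main}
T(\tau)\,\V_\lambda(\zz)=\V^{(\tau)}_\lambda(\zz),
\end{equation}
in which $T(\tau)$ is built from Macdonald difference operators. Together with the product formula for $\V_\lambda(\zz)$ from \cite{DS1}, it computes the capped vertex functions with descendants.

We know of two earlier routes to (\ref{main}). The argument in \cite{DS} finds the vertex function of a flag variety inside $\V_\lambda(\zz)$ and invokes an extension of Koroteev's eigenvalue theorem, Theorem 2.6 in \cite{Kor}. The second route starts from the computation in \cite{DS1}, which matches the localization weights with Pieri coefficients and so exhibits $\V_\lambda(\zz)$ as the partition function of a Macdonald process. One then applies the operator method of \cite{BC,BCGS}. This viewpoint is explained in \cite{DJ}; see also Section 6 of \cite{DKK} for specialized vertex functions. It rests on the existence theorem, the Pieri rule, the norm formula and the skew Cauchy identity for Macdonald polynomials \cite{Mac}.

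Our proof assumes none of these results, and no coefficients have to be matched. The localization sum is a product of transfer matrices. Composing one of them with a Macdonald operator produces the determinant
$$
\det\left(\frac{1}{1-a_ib_j}+\frac{u}{1-ta_ib_j}\right).
$$
This determinant is symmetric in $a$ and $b$, and its values at $u=-1$ and $u=-t$ differ by a monomial. These two facts and a comparison of leading terms prove (\ref{main}).

The tools have a history. The kernel identity for Macdonald operators is in Section VI.3 of \cite{Mac}, and its derivation from the Cauchy determinant follows \cite{KiN,KaN}. Kernel identities are used to build eigenfunctions recursively in \cite{HR}, and are applied to vertex functions in \cite{KZ}. Summation by parts over partitions appears in \cite{Sun}. Relation (\ref{baxter}) below is a form of the Baxter equation of \cite{GLO} and of the Wronski relation of \cite{NS}. Lemmas \ref{pieri} and \ref{eigen} amount to Macdonald's Pieri and branching rules, and the triangularity argument adapts Section VI.4 of \cite{Mac}. Our contribution is the short chain of deductions that obtains all of this, and the theorem, directly from the localization weights.

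Section 2 recalls the localization formula. Section 3 states the theorem and deduces the formula for the capped vertex. With the operators exactly as printed in the arXiv version of \cite{DS}, the identity (\ref{main}) fails for some $\lambda$ and $\tau$. Note \ref{corr} gives counterexamples and lists the corrections. The whole proof is in Section 4.

\section{Quasimaps and the Localization Formula}

\subsection{}
We regard $\lambda$ as the set of boxes $(i,j)$ with $1\le j\le\lambda_i$, and write $\lambda'$ for its transpose. Let $C_\lambda(n)$ be the set of boxes with $i-j=n$ and let $\vv_n=|C_\lambda(n)|$. The variety $X_\lambda$ has dimension vector $\vv$, one framing at the vertex $0$, and the positive stability condition.

Descendants are virtual characters of $\prod_n GL(V_n)$, where $\dim V_n=\vv_n$. They are polynomials in the classes $\tau_{n,r}=\bigwedge^rV_n$, $1\le r\le \vv_n$, and $\tau_{n,\vv_n}^{-1}$. We write the K\"ahler parameters as $z_k=\zeta_{k-1}/\zeta_k$, treat $q$ and $\hbar$ as indeterminates, and put
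$$
\kappa=q/\hbar,\qquad \beta(n)=\max(-n,0).
$$

\subsection{}
For a monomial $w=q^d\hbar^m$ with $d,m\in\matZ$, define $f(w)\in\matQ(q,\hbar)$ as the ratio of $q$-Pochhammer symbols $(\hbar^{m+1})_d/(q\hbar^m)_d$, that is,
$$
f(w)=\prod_{l=1}^{d}\frac{1-q^{l-1}\hbar^{m+1}}{1-q^{l}\hbar^{m}}\quad(d\ge0),
\qquad
f(w)=\prod_{l=1}^{-d}\frac{1-q^{1-l}\hbar^{m}}{1-q^{-l}\hbar^{m+1}}\quad(d<0).
$$
It is immediate that
\begin{equation}\label{frel}
(1-qw)f(qw)=(1-\hbar w)f(w),\qquad f\big(\hbar^{-1}w^{-1}\big)=\kappa^df(w).
\end{equation}

Let $\matY_N\subset\matZ^N$ be the set of partitions with at most $N$ parts. For $\mu\in\matZ^N$ and $\nu\in\matZ^M$ put
$$
s_i(\mu)=q^{\mu_i}\hbar^{N-i},\qquad s_j(\nu)=q^{\nu_j}\hbar^{M-j},\qquad
F(\mu,\nu)=\prod_{i=1}^N\prod_{j=1}^M f\left(\frac{s_j(\nu)}{s_i(\mu)}\right).
$$
The value $f(q^d\hbar^m)$ is zero exactly when $m=0,\ d<0$ or $m=-1,\ d>0$. Hence
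\begin{equation}\label{inter}
F(\mu,\nu)\ne0\iff
\begin{cases}
\nu_1\ge\mu_1\ge\nu_2\ge\dots\ge\nu_N\ge\mu_N & \text{if } M=N,\\
\mu_1\ge\nu_1\ge\mu_2\ge\dots\ge\nu_{N-1}\ge\mu_N & \text{if } M=N-1.
\end{cases}
\end{equation}
In particular $F(\mu,\mu)\neq0$ for $\mu\in\matY_N$.

\subsection{}
Localization on the space of quasimaps gives the bare vertex function as a sum over tuples of partitions $\mu^k\in\matY_{\vv_k}$:
\begin{equation}\label{loc}
\V^{(\tau)}_\lambda(\zz)=\sum_{(\mu^k)}\tau\,
\prod_{i}f\big(s_i(\mu^0)\big)
\prod_{k}\frac{z_k^{|\mu^k|}}{F(\mu^k,\mu^k)}
\prod_{k\ge0}F(\mu^k,\mu^{k+1})
\prod_{k<0}\prod_{i,j}f\left(\frac{s_j(\mu^{k+1})}{\hbar\, s_i(\mu^k)}\right).
\end{equation}
Here $\tau$ is evaluated at the Grothendieck roots $\hbar^{\beta(k)}s_i(\mu^k)$ of the $V_k$, and $\V_\lambda=\V_\lambda^{(1)}$. By (\ref{inter}) only interlacing tuples contribute. This is the standard formula from which \cite{DS} also starts, with their degrees $d_{k,j}$ written as $\mu^k_{\vv_k+1-j}$; see Section 2 and Proposition 7 in \cite{DS1}. It is the only geometric input to the theorem.

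\section{Difference Operators for $X_\lambda$}

\subsection{}
Each integer $k$ with $-\lambda_1\le k<\lambda_1'$ labels one edge of the rim of $\lambda$. Either $k=\lambda'_j-j$ and the edge ends the $j$th column, or $k=i-\lambda_i-1$ and the edge ends the $i$th row. The pair $(\vv_k,\vv_{k+1})$ is read off from the diagram:
\begin{equation}\label{rim}
\begin{array}{c|cc}
 & k=\lambda'_j-j & k=i-\lambda_i-1\\ \hline
k\ge0 & (j,\,j-1) & (\lambda_i,\,\lambda_i)\\
k<0 & (\lambda'_j,\,\lambda'_j) & (i-1,\,i)
\end{array}
\end{equation}
We rescale and rename the variables $\zeta_k$ accordingly:
$$
\hat\zeta_k=\begin{cases}\kappa^{-\vv_k}\zeta_k & k\ge0,\\ \kappa^{-\vv_k-1}\zeta_k & k<0,\end{cases}
\qquad x_j=1/\hat\zeta_{\lambda'_j-j},\qquad y_i=\hat\zeta_{i-\lambda_i-1}.
$$
The hook monomial of \cite{DS} at $\square=(i,j)$ telescopes to $z_\square=x_jy_i$. We also need the power series
\begin{equation}\label{Pi}
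\Pi(w)=\prod_{l\ge0}\frac{1-\hbar wq^l}{1-wq^l},\qquad\text{which satisfies}\qquad (1-\hbar w)\Pi(qw)=(1-w)\Pi(w).
\end{equation}

\subsection{}
Fix $n$ with $N=\vv_n>0$. For $\square=(i,j)\in C_\lambda(n)$ we define a variable $\zeta_\square$ and a slice $S_\lambda(\square)\subset\lambda$, together with a series $W_n$ that does not depend on $\square$:
$$
\begin{array}{llll}
n\ge0: & \zeta_\square=1/x_j, & S_\lambda(\square)=\{(i',j): i'\le N+n\}, &
W_n=\displaystyle\prod_{(i',j')\in\lambda,\ i'>N+n}\Pi(x_{j'}y_{i'}),\\[6mm]
n<0: & \zeta_\square=1/y_i, & S_\lambda(\square)=\{(i,j'): j'\le N-n\}, &
W_n=\displaystyle\prod_{(i',j')\in\lambda,\ j'>N-n}\Pi(x_{j'}y_{i'}).
\end{array}
$$
Let
\begin{equation}\label{pbox}
p_\square=W_n\circ\big(\zeta_\square\mapsto q^{-1}\zeta_\square\big)\circ W_n^{-1}.
\end{equation}
By (\ref{Pi}), this is a $q$-shift times a rational function. The Macdonald operators attached to $\lambda$ are
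\begin{equation}\label{Tdef}
T^{n,r}_\lambda=\hbar^{r(r-1)/2+r\beta(n)}\sum_{\substack{I\subset C_\lambda(n)\\ |I|=r}}\
\prod_{\substack{\square\in I\\ \square'\in C_\lambda(n)\setminus I}}
\frac{\hbar\zeta_{\square'}-\zeta_\square}{\zeta_{\square'}-\zeta_\square}\ \prod_{\square\in I}p_\square .
\end{equation}
They act on the fraction field of $\matQ(q,\hbar)[[x,y]]$, and $T_\lambda^{n,N}$ is invertible.

\subsection{}
If $\tau$ is a monomial in the classes $\tau_{n,r}$ and $\tau_{n,\vv_n}^{-1}$, let $T(\tau)$ be the same monomial in the operators $T^{n,r}_\lambda$, ordered so that factors with smaller $|n|$ act first. Factors with equal $|n|$ may be taken in any order. Extend $T$ by linearity.

\begin{Theorem}[Dinkins--Smirnov \cite{DS}]\label{thm}
For every partition $\lambda$ and every descendant $\tau$,
$$
T(\tau)\,\V_\lambda(\zz)=\V^{(\tau)}_\lambda(\zz).
$$
\end{Theorem}

\subsection{}
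We first record the consequence for the capped vertex. In the normalization of Section 2.6 of \cite{DS} it is $\hat\V^{(\tau)}_\lambda=\V^{(\tau)}_\lambda/\V_\lambda$. Theorem 1 of \cite{DS1} states that
\begin{equation}\label{prod}
\V_\lambda(\zz)=\prod_{\square\in\lambda}\Pi(z_\square).
\end{equation}
This formula is used in the present subsection only.

\begin{Corollary}[\cite{DS}]\label{cor}
$$
\hat\V^{(\tau_{n,r})}_\lambda(\zz)=\hbar^{r(r-1)/2+r\beta(n)}\sum_{\substack{I\subset C_\lambda(n)\\ |I|=r}}\
\prod_{\substack{\square\in I\\ \square'\in C_\lambda(n)\setminus I}}
\frac{\hbar\zeta_{\square'}-\zeta_\square}{\zeta_{\square'}-\zeta_\square}\
\prod_{\square\in I}\prod_{\square'\in S_\lambda(\square)}\frac{1-z_{\square'}}{1-\hbar z_{\square'}}.
$$
\end{Corollary}

\begin{proof}
The factors of $\V_\lambda/W_n$ that contain $\zeta_\square$ are the $\Pi(z_{\square'})$ with $\square'\in S_\lambda(\square)$. So $p_\square$ acts on the product (\ref{prod}) by the rule
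\begin{equation}\label{rule}
z_{\square'}\mapsto qz_{\square'}\ \text{ for }\square'\in S_\lambda(\square),\qquad
z_{\square'}\mapsto z_{\square'}\ \text{ otherwise}.
\end{equation}
Now apply (\ref{Pi}) and Theorem \ref{thm}.
\end{proof}

\begin{Note}\label{corr}
Our definitions differ in three places from those printed in the arXiv version of \cite{DS}. None of the changes restricts $\lambda$ or $\tau$.

(i) In \cite{DS} the operator $p_\square$ is used through the rule (\ref{rule}), which (\ref{pbox}) obeys. However, it is displayed there as a product of plain shifts. For $\square=(i,j)$ and $n\ge0$, that product divides $\zeta_k$ by $q$ for $n+\vv_n-j\le k\le\lambda'_j-j$. This agrees with (\ref{pbox}) when $W_n=1$, but in general it makes the theorem false. For $\lambda=(2,2,2)$ it gives
$$
T^{0,2}_\lambda\V_\lambda=\hbar\V_\lambda(z_{-1},qz_0,qz_1,q^{-1}z_2),\qquad\text{whereas}\qquad
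\V^{(\tau_{0,2})}_\lambda=\hbar\V_\lambda(z_{-1},qz_0,z_1,z_2).
$$
No substitution obeys (\ref{rule}) in this example, because $z_{(1,1)}z_{(3,2)}=z_{(1,2)}z_{(3,1)}$.

(ii) For $n<0$ we correct two misprints. We have $\zeta_\square=\kappa^i\zeta_{i-\lambda_i-1}^{-1}$, where \cite{DS} omits the inverse. We also have $r\beta(n)$ in place of $\beta(n)$, as the constant term of (\ref{loc}) requires.

(iii) In \cite{DS} all the $T^{n,r}_\lambda$ are said to commute, and only $\tau=\tau_{n,r}$ is treated. For different $n$ they need not commute, so an order must be fixed. Take $\lambda=(2,2)$. The part of $T^{1,1}_\lambda\V_\lambda$ linear in $y$ is a nonzero multiple of $(qx_1+x_2)(y_1+y_2)$. Applying $T^{0,1}_\lambda$ to it creates a pole at $x_1=x_2$, which no descendant vertex has. The order in Section 3.3 is the one used for multilevel observables in \cite{BCGS}.
\end{Note}

\section{Proof of Theorem \ref{thm}}

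\subsection{}
Let $a=(a_1,\dots,a_N)$ and $b=(b_1,\dots,b_M)$, where $\epsilon=N-M$ is $0$ or $1$. For $I\subset\{1,\dots,N\}$, let $t^Ia$ be obtained from $a$ by multiplying the $a_i$ with $i\in I$ by $t$. With $\Delta(a)=\prod_{i<j}(a_i-a_j)$, put
\begin{gather*}
A_I(a;t)=\frac{\Delta(t^Ia)}{\Delta(a)}=t^{|I|(|I|-1)/2}\prod_{i\in I,\,j\notin I}\frac{ta_i-a_j}{a_i-a_j},\\
B_t(u;a,b)=\sum_I u^{|I|}A_I(a;t)\prod_{j=1}^M\Big(\prod_{i\in I}(1-a_ib_j)\prod_{i\notin I}(1-ta_ib_j)\Big).
\end{gather*}

\begin{Lemma}\label{cauchy}
We have $B_t(u;a,b)=(1+u)^\epsilon B_t(t^\epsilon u;b,a)$. If $\epsilon=0$, then also
$$
B_t(-1;a,b)=B_t(-t;a,b)\prod_i a_ib_i .
$$
\end{Lemma}

\begin{proof}
Let $\epsilon=0$. Linearity in the rows and Cauchy's formula $\det\big(\frac{1}{1-a_ib_j}\big)=\frac{\Delta(a)\Delta(b)}{\prod_{i,j}(1-a_ib_j)}$ give
$$
\det\left(\frac{1}{1-a_ib_j}+\frac{u}{1-ta_ib_j}\right)
=\frac{\Delta(a)\Delta(b)\,B_t(u;a,b)}{\prod_{i,j}(1-a_ib_j)(1-ta_ib_j)} .
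$$
Exchanging $a$ and $b$ transposes the matrix. Its $(i,j)$ entry at $u=-1$ is $a_ib_j$ times its entry at $u=-t$. This proves both claims for $\epsilon=0$.

For $\epsilon=1$, apply the symmetry to $a$ and $\tilde b=(b_1,\dots,b_{N-1},0)$, and note that
$A_J(\tilde b;t)=A_{J\cup\{N\}}(\tilde b;t)=t^{|J|}A_J(b;t)$ for $J\subset\{1,\dots,N-1\}$.
\end{proof}

\subsection{}
Define the transfer matrix
$$
K_\xi(\mu,\nu)=(\kappa^N\xi)^{|\nu|-|\mu|}\,\frac{F(\mu,\nu)}{F(\nu,\nu)},\qquad \mu\in\matY_N,\ \ \nu\in\matY_M .
$$
It takes functions on $\matY_M$ to functions on $\matY_N$. Let $\one_I$ be the indicator vector of $I$. On each $\matY_N$, define a matrix $H(u)$ by
$$
H(u)(\mu,\mu+\one_I)=(\kappa u)^{|I|}A_I\big(s(\mu);\kappa\big)\qquad\text{for }\ \mu,\ \mu+\one_I\in\matY_N,
$$
with all other entries zero.

\begin{Lemma}\label{local}
The following relations hold:
\begin{align}
H(u)K_\xi&=(1+u/\xi)^\epsilon K_\xi H(u),\label{comm}\\
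H(-\hbar\xi)K_{q\xi}&=H(-\xi)K_\xi\qquad\text{if }\epsilon=0.\label{baxter}
\end{align}
\end{Lemma}

\begin{proof}
Fix $\mu\in\matY_N$ and $\nu\in\matY_M$, and put $a_i=s_i(\mu)$, $b_j=1/s_j(\nu)$. For $w=1/(a_ib_j)$, the first relation in (\ref{frel}) gives $\kappa(1-a_ib_j)f(w)=(1-\kappa a_ib_j)f(w/q)$. The two binomials cannot both vanish, so there is $g_{ij}\in\matQ(q,\hbar)$ with
$$
f(w)=(1-\kappa a_ib_j)\,g_{ij},\qquad f(w/q)=\kappa(1-a_ib_j)\,g_{ij}.
$$
Raising $\mu_i$ by one, or lowering $\nu_j$ by one, replaces $w$ by $w/q$. With $g=\prod g_{ij}$ we therefore have
\begin{equation}\label{two}
\begin{aligned}
\sum_I u^{|I|}A_I(a;\kappa)F(\mu+\one_I,\nu)&=g\,B_\kappa(\kappa^Mu;a,b),\\
\sum_J u^{|J|}A_J(b;\kappa)F(\mu,\nu-\one_J)&=g\,B_\kappa(\kappa^Nu;b,a).
\end{aligned}
\end{equation}
By (\ref{inter}), the terms with $\mu+\one_I\notin\matY_N$ or $\nu-\one_J\notin\matY_M$ vanish. If $\rho=\nu-\one_J$ lies in $\matY_M$ and $w_{jl}=s_j(\rho)/s_l(\rho)$, then (\ref{frel}) gives
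\begin{equation}\label{balance}
\frac{F(\nu,\nu)}{F(\rho,\rho)}
=\prod_{j\in J,\,l\notin J}\frac{1-\hbar w_{jl}}{1-qw_{jl}}\cdot\frac{\kappa(1-w_{jl})}{1-\kappa w_{jl}}
=\frac{A_J(b;\kappa)}{A_J(s(\rho);\kappa)} .
\end{equation}
Replace $u$ by $\kappa^{1-N}u/\xi$ in (\ref{two}), and use (\ref{balance}) in the second line. With $C=g\,(\kappa^N\xi)^{|\nu|-|\mu|}/F(\nu,\nu)$, we obtain
$$
\big(H(u)K_\xi\big)(\mu,\nu)=C\,B_\kappa(\kappa^{1-\epsilon}u/\xi;a,b),\qquad
\big(K_\xi H(u)\big)(\mu,\nu)=C\,B_\kappa(\kappa u/\xi;b,a).
$$
So (\ref{comm}) is the first claim of Lemma \ref{cauchy}. The two sides of (\ref{baxter}) have entries $q^{|\nu|-|\mu|}C\,B_\kappa(-1;a,b)$ and $C\,B_\kappa(-\kappa;a,b)$. They agree by the second claim, since $\prod_ia_ib_i=q^{|\mu|-|\nu|}$.
\end{proof}

\subsection{}
In this subsection the $x_j$, $y_i$ and $\xi$ are arbitrary independent variables. Starting from the function $1$ on the one-point set $\matY_0$ and using transfer matrices with $\epsilon=1$, define a function $\mu\mapsto P_\mu$ on $\matY_N$:
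$$
P(x_1,\dots,x_N)=K_{1/x_N}\cdots K_{1/x_1}1 .
$$

\begin{Lemma}\label{pieri}
The transfer matrix with $\epsilon=0$ satisfies $K_\xi P=\prod_{j=1}^N\Pi(x_j\xi)\,P$.
\end{Lemma}

\begin{proof}
By (\ref{inter}), $K_\xi P$ is a power series in $\xi$ with constant term $P$. By (\ref{comm}), it is an eigenvector of $H(u)$ with eigenvalue $\prod_j(1+ux_j)$. So (\ref{baxter}) gives
$$
\prod_j(1-\hbar x_j\xi)\,K_{q\xi}P=\prod_j(1-x_j\xi)\,K_\xi P .
$$
This equation determines a power series from its constant term. By (\ref{Pi}), the series $\prod_j\Pi(x_j\xi)P$ solves it.
\end{proof}

Let $D_x(u)$ be the generating function of the Macdonald operators:
$$
D_x(u)\phi(x)=\sum_Iu^{|I|}A_I(x;\hbar)\,\phi(q^Ix).
$$

\begin{Lemma}\label{eigen}
$D_x(u)P_\mu=\prod_{i=1}^N\big(1+us_i(\mu)\big)P_\mu$.
\end{Lemma}

\begin{proof}
Using transfer matrices with $\epsilon=0$, put $Q_\mu(y)=(K_{y_1}\cdots K_{y_N})(0,\mu)$. Since $P_0=1$, Lemma \ref{pieri} applied $N$ times gives
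\begin{equation}\label{Omega}
\sum_{\mu\in\matY_N}Q_\mu(y)P_\mu(x)=\Omega,\qquad\text{where}\quad\Omega=\prod_{i,j=1}^N\Pi(x_jy_i).
\end{equation}

By (\ref{inter}), both $P_\mu$ and $Q_\mu$ are sums over the interlacing chains $0=\mu^{(0)},\mu^{(1)},\dots,\mu^{(N)}=\mu$, in which $\mu^{(j)}\subset\mu$ has at most $j$ parts. Each chain contributes a nonzero multiple of the monomial with exponents $|\mu^{(j)}|-|\mu^{(j-1)}|$. The lexicographically largest monomial comes only from the chain $\mu^{(j)}=(\mu_1,\dots,\mu_j)$. Thus $P_\mu$ and $Q_\mu$ are homogeneous polynomials with leading monomials $x^\mu$ and $y^\mu$.

In particular, each family is linearly independent. Since $\Omega$ is symmetric in the $x_j$ and in the $y_i$, it follows from (\ref{Omega}) that all $P_\mu$ and $Q_\mu$ are symmetric. So each family is a basis of the symmetric polynomials.

Let $\phi$ be a homogeneous symmetric polynomial with leading term $x^\mu$. Then
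$$
\Delta(x)D_x(u)\phi=\sum_Iu^{|I|}\Delta(\hbar^Ix)\,\phi(q^Ix)
$$
is an antisymmetric polynomial. Hence $D_x(u)\phi$ is a symmetric polynomial of the same degree, with leading term $\prod_i(1+us_i(\mu))\,x^\mu$. In the lexicographic order we can therefore write
$$
D_x(u)P_\mu=\sum_{\nu\le\mu}c_{\mu\nu}P_\nu,\qquad
D_y(u)Q_\nu=\sum_{\mu\le\nu}c'_{\nu\mu}Q_\mu,\qquad
c_{\mu\mu}=\prod_i\big(1+us_i(\mu)\big).
$$
By (\ref{Pi}) and Lemma \ref{cauchy},
$$
D_x(u)\Omega=\frac{B_\hbar(u;x,y)}{\prod_{i,j}(1-\hbar x_jy_i)}\,\Omega=D_y(u)\Omega .
$$
For $\nu<\mu$, the coefficient of $Q_\mu P_\nu$ is $c_{\mu\nu}$ on the left and zero on the right.
\end{proof}

\subsection{Conclusion of the proof}
We first write (\ref{loc}) through transfer matrices. Put $d_k=|\mu^k|$, so that $\prod_kz_k^{d_k}=\prod_k\zeta_k^{d_{k+1}-d_k}$. By the second relation in (\ref{frel}), the last product in (\ref{loc}) is $\kappa^E\prod_{k<0}F(\mu^{k+1},\mu^k)$, where
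$$
E=\sum_{k<0}(\vv_{k+1}d_k-\vv_kd_{k+1})=(\vv_0+1)d_0+\sum_{k<0}(\vv_k+\vv_{k+1}+1)(d_k-d_{k+1})
$$
by telescoping. The definitions of $\hat\zeta_k$ and $K_\xi$ now give
\begin{equation}\label{chain}
\V^{(\tau)}_\lambda=\sum_{(\mu^k)}\tau\,\gamma(\mu^0)\prod_{k\ge0}K_{\hat\zeta_k}(\mu^k,\mu^{k+1})\prod_{k<0}K_{1/\hat\zeta_k}(\mu^{k+1},\mu^k),
\end{equation}
with a factor $\gamma(\mu^0)\in\matQ(q,\hbar)$ whose value plays no role. By (\ref{inter}) and (\ref{rim}), this is a power series in the $x_j$ and $y_i$.

Fix $n\ge0$ with $N=\vv_n>0$, and suppose that $\tau$ involves no $V_k$ with $k>n$. Summing (\ref{chain}) with $\mu^n=\mu$ fixed gives
\begin{equation}\label{cut}
\V^{(\tau)}_\lambda=\sum_{\mu\in\matY_N}L^{\tau}_\mu R_\mu,\qquad
R=K_{\hat\zeta_n}K_{\hat\zeta_{n+1}}\cdots K_{\hat\zeta_{\lambda_1'-1}}1,
\end{equation}
where $L^\tau_\mu$ depends only on the $\hat\zeta_k$ that do not occur in $R$.

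We evaluate $R$ from right to left using (\ref{rim}). The factor with $k=\lambda'_j-j$ is $K_{1/x_j}$, and it turns $P(x_1,\dots,x_{j-1})$ into $P(x_1,\dots,x_j)$. The factor with $k=i-\lambda_i-1$ is $K_{y_i}$, and by Lemma \ref{pieri} it multiplies by $\prod_{j\le\lambda_i}\Pi(x_jy_i)$. It occurs when $i-\lambda_i>n$, that is, when $i>N+n$. Hence
$$
R_\mu=W_n\,P_\mu(x_1,\dots,x_N).
$$

By (\ref{Tdef}), $T^{n,r}_\lambda$ is $\hbar^{r\beta(n)}$ times the coefficient of $u^r$ in $W_nD_x(u)W_n^{-1}$. It commutes with multiplication by $L^\tau_\mu$. By Lemma \ref{eigen}, it multiplies $R_\mu$ by the elementary symmetric function $e_r\big(\hbar^{\beta(n)}s(\mu)\big)$, which is the value of $\tau_{n,r}$ in (\ref{loc}). Applying it to (\ref{cut}) term by term, we get
\begin{equation}\label{step}
T^{n,r}_\lambda\V^{(\tau)}_\lambda=\V_\lambda^{(\tau_{n,r}\tau)},\qquad\text{and hence}\qquad
\big(T^{n,N}_\lambda\big)^{-1}\V^{(\tau)}_\lambda=\V_\lambda^{(\tau_{n,N}^{-1}\tau)} .
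\end{equation}

Now let $n<0$, and suppose that $\tau$ involves no $V_k$ with $k<n$. Then (\ref{cut}) holds with $R=K_{1/\hat\zeta_{n-1}}\cdots K_{1/\hat\zeta_{-\lambda_1}}1$. By the second row of (\ref{rim}), the factors are $K_{1/y_i}$ with $\epsilon=1$ for $i\le N$, and $K_{x_j}$ with $\epsilon=0$ for $j>N-n$. So $R_\mu=W_nP_\mu(y_1,\dots,y_N)$, and (\ref{step}) follows with $D_y$ in place of $D_x$.

Finally, build any monomial $\tau$ from $1$ by adding its factors in order of increasing $|n|$. Then (\ref{step}) applies at each stage, and gives $T(\tau)\V_\lambda=\V^{(\tau)}_\lambda$. The general case follows by linearity. \qed

\end{document}
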